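\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The March--Young bound]{The March--Young kinetic energy bound with asymptotically sharp constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture going back to March and Young and to Lieb states that the least kinetic energy of fermions with a given density is at most the sum of its Thomas--Fermi and von Weizs\"acker energies. We prove such a bound for mixed states in every dimension $d$, with the exact Thomas--Fermi constant and with the von Weizs\"acker term multiplied by $1+Cd^{-1/2}$. The optimal factor thus converges to the conjectured value $1$ as $d\to\infty$, and the same holds for operator-valued densities.
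\end{abstract}


\maketitle

Let $\rho$ be a nonnegative function on $\R^d$ with $\sqrt\rho\in H^1(\R^d)$. The least kinetic energy that spinless fermions can have at this density is
\begin{equation}\label{def:T}
T(\rho)=\inf\left\{\Tr(-\Delta)\gamma\, :\, 0\leq\gamma\leq 1,\ \rho_\gamma=\rho\right\},
\end{equation}
where $\gamma$ runs over trace-class operators on $L^2(\R^d)$ and $\rho_\gamma(x)=\gamma(x,x)$. This is the mixed-state kinetic energy functional of density functional theory \cite{Lieb,LLSr}. For $d=1$, the construction of March and Young \cite{MY} shows that
\begin{equation}\label{MY}
T(\rho)\leq C_d^{\rm TF}\int_{\R^d}\rho^{1+2/d}+\int_{\R^d}|\nabla\sqrt\rho|^2 .
\end{equation}
Here $C_d^{\rm TF}=\frac d{d+2}c_d^{-2/d}$ is the Thomas--Fermi constant, and $c_d$ is the volume of the unit ball divided by $(2\pi)^d$. Their argument does not extend to higher dimensions, where \eqref{MY} is a long-standing conjecture; see \cite[Sec.~5.B]{Lieb} and \cite{Wr}, where it is discussed for $N$-particle states in $\R^3$. Neither of the two constants could be lowered. For the first this is seen from slowly varying densities. For the second it follows from the inequality $T(\rho)\geq\int|\nabla\sqrt\rho|^2$ of \cite{HO}, applied to small multiples of $\rho$.

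The best general upper bound for $d\geq 2$ that we know of is due to Lewin, Lieb and Seiringer \cite[Thm.~3]{LLS}. For $0<\epsilon\leq 1$ it has the form
\begin{equation}\label{LLS}
T(\rho)\leq (1+\epsilon)\,C_d^{\rm TF}\int_{\R^d}\rho^{1+2/d}+\frac{C(d)}{\epsilon}\int_{\R^d}|\nabla\sqrt\rho|^2 ,
\end{equation}
and these authors conjectured that $\epsilon$ can be removed. Lower bounds of the same type were proved in \cite{Nam,SS}. More recently, Csirik \cite{Cs} established the gradient expansion of $T$ for small, slowly varying periodic perturbations of a constant density, and \cite{CDL} obtained the lower bound with constant $C_d^{\rm TF}$, together with a gradient correction, in all sufficiently high dimensions.

Here we show that the upper bound holds with the exact Thomas--Fermi constant, and we determine the limit of the optimal gradient coefficient as $d\to\infty$.

\begin{theorem}\label{thm:main}
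There is a universal constant $C$ such that, for all $d\geq 1$ and all $\rho\geq 0$ with $\sqrt\rho\in H^1(\R^d)$,
\begin{equation}\label{main}
T(\rho)\leq C_d^{\rm TF}\int_{\R^d}\rho^{1+2/d}+\left(1+\frac C{\sqrt d}\right)\int_{\R^d}|\nabla\sqrt\rho|^2 .
\end{equation}
\end{theorem}

The optimal coefficient of the gradient term therefore lies between $1$ and $1+Cd^{-1/2}$. In particular, the case $d=2,3$ of \eqref{main} confirms the conjecture of \cite{LLS}. We stress that we do not prove \eqref{MY} itself in any fixed dimension $d\geq 2$. We have not computed $C$, and we do not claim that the rate $d^{-1/2}$ is optimal.

The sum of the negative eigenvalues of $-\Delta+V$ is at most $\Tr(-\Delta+V)\gamma$ whenever $0\leq\gamma\leq1$. Hence \eqref{main} gives a bound in the direction opposite to the Lieb--Thirring inequality.

\begin{corollary}
For real $V\in L^{1+d/2}(\R^d)$, the negative eigenvalues $E_j$ of $-\Delta+V$ satisfy
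$$
\sum_j E_j\leq\inf_{\sqrt\rho\in H^1}\int_{\R^d}\left(C_d^{\rm TF}\rho^{1+2/d}+\Big(1+\frac C{\sqrt d}\Big)|\nabla\sqrt\rho|^2+V\rho\right).
$$
\end{corollary}

We prove Theorem~\ref{thm:main} by induction on the dimension. As in the lifting argument of Laptev and Weidl \cite{LW} for lower bounds (see also \cite{CDL}), this requires an operator-valued version of the inequality. Let $\cH$ and $\cK$ be separable Hilbert spaces. The density of a positive trace-class operator $\gamma=\sum_j|u_j\rangle\langle u_j|$ on $L^2(\R^d;\cH)$ is the operator $\rho_\gamma(x)=\sum_j|u_j(x)\rangle\langle u_j(x)|$ on $\cH$, and $T$ is again defined by \eqref{def:T}. We write $\|\cdot\|_r$ for Schatten norms, and $\langle z\rangle=(1+|z|^2)^{1/2}$. Let $\kappa_d\in[1,\infty]$ be the smallest constant such that
\begin{equation}\label{op}
T(JJ^*)\leq C_d^{\rm TF}\int_{\R^d}\tr\,(JJ^*)^{1+2/d}+\kappa_d\int_{\R^d}\|\nabla J\|_2^2
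\end{equation}
for all $\cH$, $\cK$ and all $H^1$ functions $J$ on $\R^d$ with values in the Hilbert--Schmidt operators from $\cK$ to $\cH$. By Sobolev's inequality, the Thomas--Fermi term is finite and continuous in $J\in H^1$. We will establish the following two facts.

\begin{proposition}\label{prop:step}
There are universal constants $d_0$ and $C$ such that for $d\geq d_0$
$$
d\,\kappa_d\leq\left(1+Cd^{-3/2}\right)(d-1)\,\kappa_{d-1}+1+Cd^{-1/2}.
$$
\end{proposition}

\begin{proposition}\label{prop:fin}
The constant $\kappa_d$ is finite for every $d\geq1$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The numbers $a_d=d(\kappa_d-1)$ are nonnegative and finite, and for $d\geq d_0$ they satisfy
$$
a_d\leq(1+Cd^{-3/2})\,a_{d-1}+2Cd^{-1/2}.
$$
Since $\prod_d(1+Cd^{-3/2})$ converges, $a_d\leq C'\sqrt d$ for all $d$. Thus \eqref{op} holds with $\kappa_d\leq 1+C'd^{-1/2}$, and \eqref{main} is the special case $J=\sqrt\rho$.
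\end{proof}

Both propositions use a well-known Lipschitz estimate \cite{AY,Kit}. Let $A$ and $A'$ be self-adjoint Hilbert--Schmidt operators, with eigenvalues $s_a$, $s_b'$ and complete orthonormal systems of eigenvectors $e_a$, $e_b'$. If $\phi$ maps $\R$ to a Hilbert space, has Lipschitz constant $L$ and vanishes at $0$, then
\begin{equation}\label{lip}
\|\phi(A)-\phi(A')\|_2^2=\sum_{a,b}\|\phi(s_a)-\phi(s'_b)\|^2\,|\langle e_a|e_b'\rangle|^2\leq L^2\|A-A'\|_2^2 .
\end{equation}
Taking difference quotients, we get $\int\|\partial_j\phi(A)\|_2^2\leq L^2\int\|\partial_jA\|_2^2$ for $A\in H^1$. We can apply this to $A=\left(\begin{smallmatrix}0&J\\ J^*&0\end{smallmatrix}\right)$. For odd $\phi$ it yields the same estimate for $\phi(J)$, which is defined by applying $\phi$ to the singular values of $J$. For $\phi(s)=|s|$ it yields
\begin{equation}\label{AY}
\int\|\partial_j(JJ^*)^{1/2}\|_2^2+\int\|\partial_j(J^*J)^{1/2}\|_2^2\leq 2\int\|\partial_jJ\|_2^2 .
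\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
In this proof $d$ is large and all constants $C$, $c>0$ are universal. Put $\theta=2/(d-1)$ and $R=d^{3/4}$. For $s\in\R$ define $k(s)\geq0$ by $s^2=c_dk(s)^d$, and let
$$
f(s,p)=c_{d-1}\left(k(s)^2-p^2\right)_+^{1/\theta},\qquad p\in\R .
$$
Cutting the ball of radius $k(s)$ into slices, we find
\begin{equation}\label{slice}
\int_\R f\,\frac{dp}{2\pi}=s^2,\qquad\int_\R\left(p^2f+C_{d-1}^{\rm TF}f^{1+\theta}\right)\frac{dp}{2\pi}=C_d^{\rm TF}|s|^{2+4/d}.
\end{equation}
Fix $0\leq\eta\in C_c^\infty(-\frac12,\frac12)$ with $\int\eta^2=1$, and define $\beta(s)\in\mathfrak h=L^2(\R^2,\frac{dp}{2\pi}dt)$ by
$$
\beta(s)(p,t)=\sgn(s)\sqrt{f(s,p)}\;\eta\left(t-R^{-1}\ln f(s,p)\right).
$$
The last factor is a continuous partition of unity according to level sets, as in \cite{LLS,SS}, applied here to a function on phase space. With $\xi=1-p^2/k(s)^2$ we have $|\partial_s\sqrt f|^2=(1-1/d)^2s^{-2}\xi^{-2}f$. Evaluating a Beta integral, we obtain for $s\neq0$
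$$
\|\beta'(s)\|^2=\left(1+\frac2{d(d-3)}\right)\left(1+\frac{4}{R^2}\int\eta'^2\right)=:L^2\leq1+Cd^{-3/2}.
$$
Since $\|\beta(s)\|=|s|$, the odd function $\beta$ is $L$-Lipschitz on all of $\R$.

Write $x=(x',y)\in\R^{d-1}\times\R$ and $S=(J^*J)^{1/2}$. Let $\tilde J(x')$ be the Hilbert--Schmidt operator from $\mathfrak h\otimes\cK$ to $\tilde\cH=L^2(\R;\cH)$ with integral kernel
$$
e^{ipy}\,\beta(J(x',y))(p,t).
$$
By \eqref{slice}, the operator $\tilde J(x')\tilde J(x')^*$ on $L^2(\R;\cH)$ has density $JJ^*(x',\cdot\,)$. Hence any $\gamma$ on $L^2(\R^{d-1};\tilde\cH)$ with density $\tilde J\tilde J^*$ has density $JJ^*$ when regarded as an operator on $L^2(\R^d;\cH)$. Since $\beta$ is even in $p$, it also satisfies
$$
\Tr(-\partial_y^2)\gamma=\int_{\R^d}\int_\R p^2\tr f(S,p)\,\frac{dp}{2\pi}\,dx+\int_{\R^d}\|\partial_y\beta(J)\|_2^2 .
$$
We claim that for almost every $x'$ the operator $M=\tilde J(x')^*\tilde J(x')$ obeys
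\begin{equation}\label{key}
C_{d-1}^{\rm TF}\tr M^{1+\theta}\leq C_{d-1}^{\rm TF}\iint\tr f(S,p)^{1+\theta}\,\frac{dp}{2\pi}\,dy+\frac C{\sqrt d}\int_\R\|\partial_yS\|_2^2\,dy .
\end{equation}
Given this, we apply \eqref{op} in dimension $d-1$ to $\tilde J$. With \eqref{lip}--\eqref{slice} we obtain
\begin{align*}
T(JJ^*)&\leq C_d^{\rm TF}\int\tr\,(JJ^*)^{1+2/d}+L^2\kappa_{d-1}\int\|\nabla_{x'}J\|_2^2\\
&\quad+\left(L^2+Cd^{-1/2}\right)\int\|\partial_yJ\|_2^2 .
\end{align*}
Averaging over the $d$ choices of the coordinate $y$ then proves the proposition.

To prove \eqref{key} we reduce it to a scalar inequality. Let $e_a(y)$ be a complete orthonormal system of eigenvectors of $S(x',y)$, with eigenvalues $s_a(y)$. Then
$$
M=\int_\R\sum_a|u_{y,a}\rangle\langle u_{y,a}|\,dy,\qquad u_{y,a}=e^{-ipy}\beta(s_a(y))\otimes e_a(y),
$$
and hence $\tr M^{1+\theta}=\int\sum_a\langle u_{y,a}|M^\theta|u_{y,a}\rangle\,dy$. For arbitrary vectors $u$ and $u^\sigma$, completing the square gives
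\begin{align*}
\langle u|M^\theta|u\rangle&=\frac{\sin\pi\theta}\pi\int_0^\infty\Big\langle u\Big|\frac M{M+\sigma}\Big|u\Big\rangle\,\sigma^{\theta-1}d\sigma\\
&\leq\frac{\sin\pi\theta}\pi\int_0^\infty\left(\|u-u^\sigma\|^2+\sigma^{-1}\langle u^\sigma|M|u^\sigma\rangle\right)\sigma^{\theta-1}d\sigma .
\end{align*}
We take $u=u_{y,a}$ and $u^\sigma=\sigma(f+\sigma)^{-1}u$, where $f=f(s_a(y),p)$. The term $\|u-u^\sigma\|^2$ then contributes $(1-\theta)\int f^{1+\theta}\frac{dp}{2\pi}$. To express the other term, let $\Omega(t)=\int\eta(t')\eta(t'+t)\,dt'$ and
$$
F(s,s',z)=\frac{\sin\pi\theta}\pi\int_0^\infty\left|\int_\R e^{ipz}\frac{\sqrt{ff'}}{f+\sigma}\,\Omega\Big(\frac1R\ln\frac f{f'}\Big)\frac{dp}{2\pi}\right|^2\sigma^\theta d\sigma,
$$
with $f=f(s,p)$ and $f'=f(s',p)$. This function is even in $z$, and it vanishes if $ss'=0$. By Plancherel's theorem, $\int F(s,s,z)\,dz=\theta\int f^{1+\theta}\frac{dp}{2\pi}$. Therefore
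\begin{equation}\label{two}
\tr M^{1+\theta}\leq\iint\tr f(S,p)^{1+\theta}\,\frac{dp}{2\pi}\,dy+\int\big(F(s,s',z)-F(s',s',z)\big)\,d\Pi,
\end{equation}
where the measure $\Pi$ is defined by
$$
\int h(s,s',z)\,d\Pi=\iint\sum_{a,b}|\langle e_a(y)|e_b(y')\rangle|^2\,h\big(s_a(y),s_b(y'),y-y'\big)\,dy\,dy'.
$$
Note that $\Pi$ is invariant under $(s,s',z)\mapsto(s',s,-z)$.

Next we rescale. For $s'>0$ put $\nu=k(s')/\sqrt d$, $p=\nu q$ and $\xi=1-q^2/d$. Then $f'=s'^2\nu^{-1}G(q)$, where $G=G(0)\xi_+^{1/\theta}$ has integral $2\pi$, so that $1\leq G(0)\leq3$. Define $\tau$ by $k(s)^2=(1-\theta\tau)k(s')^2$. Where $ff'>0$ we have $\ln(f/f')=X(\tau/\xi)$, with $X(v)=\theta^{-1}\ln(1-\theta v)$. We introduce the following functions with values in $L^2(\R_+,\sigma^\theta d\sigma)$:
\begin{align*}
\cB(\ell,v)&=\Omega\Big(\frac{X(v)}R\Big)\frac{e^{(\ell+X(v))/2}}{e^{\ell+X(v)}+\sigma},\\
\cA(\tau,z)&=\int_{|q|<\sqrt d}e^{iqz}\sqrt G\;\cB(\ln G,\tau/\xi)\,\frac{dq}{2\pi},
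\end{align*}
where $\cB=0$ for $v\geq1/\theta$. Since $C_{d-1}^{\rm TF}f(s',0)^\theta=\frac{d-1}{d+1}\,d\,\nu^2$, we have
\begin{equation}\label{scaled}
C_{d-1}^{\rm TF}F(s,s',z)=A_d\,s'^2\nu^3\,\|\cA(\tau,\nu z)\|^2
\end{equation}
with a number $0<A_d\leq2$ depending only on $d$. We thus have to estimate
$$
\Phi(\tau,z)=\|\cA(\tau,z)\|^2-\|\cA(0,z)\|^2 .
$$

The function $\Omega$ is smooth, even and supported in $[-1,1]$. It satisfies $\Omega(0)=1$ and $0\leq\Omega(t)\leq1-c\min\{t^2,1\}$. We may assume that $\theta R\leq1/4$. Then $\cB$ vanishes for $|v|>2R$, and hence $\cA$ vanishes for $|\tau|>2R$. For $|v|\leq2R$ we have $|X(v)|\geq|v|/2$, and each derivative of $X$ is bounded. Moreover, each $\ell$-derivative of $e^{\ell/2}(e^\ell+\sigma)^{-1}$ has norm at most a constant times $e^{\theta\ell/2}$. It follows that $\cB$ and each of its derivatives are bounded on $\{\ell\leq\ln3\}$, uniformly in $d$.

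Let $|\tau|\leq2R$, and define $\cA_0$ like $\cA$, but with $\tau$ in place of $\tau/\xi$. A dilation in $\sigma$ shows that
\begin{equation}\label{A0}
\|\cA_0(\tau,z)\|=\Omega(X(\tau)/R)\sqrt{1-\theta\tau}\;\|\cA(0,z)\| .
\end{equation}
Since $1/\xi=1+q^2/(d\xi)$, we can write $\cA=\cA_0+(\tau/d)\,\cE$ with
$$
\cE(\tau,z)=\int_{|q|<\sqrt d}e^{iqz}\sqrt G\,\frac{q^2}\xi\int_0^1\partial_v\cB\Big(\ln G,\tau+t\,\frac\tau d\,\frac{q^2}\xi\Big)\,dt\,\frac{dq}{2\pi}.
$$
Here $|\tau|/d\leq1$, and the derivatives of $\ln G$ and of $q^2/\xi$ are bounded by constants times powers of $\langle q\rangle/\xi$. For fixed $m$ and large $d$, the function $\sqrt G\,(\langle q\rangle/\xi)^m$ vanishes at $q=\pm\sqrt d$ and is at most $C\langle q\rangle^me^{-q^2/8}$. Up to four integrations by parts therefore give
\begin{equation}\label{decay}
\|\partial_\tau^i(z\partial_z)^j\cA_0\|+\|\partial_\tau^i(z\partial_z)^j\cE\|\leq C\langle z\rangle^{-2}\qquad\text{for }i+j\leq2 .
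\end{equation}
In particular, the last integral in \eqref{two} converges absolutely.

We draw two conclusions. First, \eqref{A0} and \eqref{decay} imply that for $|\tau|\leq2R$
$$
\|\cA(\tau,z)\|\leq\left(1-c\tau^2/R^2\right)\|\cA(0,z)\|+C|\tau|d^{-1}\langle z\rangle^{-2},
$$
where we may take $c\leq 1/4$. By convexity, $((1-\lambda)a+b)^2\leq a^2+b^2/\lambda$ for $0<\lambda\leq1$. Since also $\Phi\leq0$ for $|\tau|>2R$, we get for all $\tau$
\begin{equation}\label{far}
\Phi(\tau,z)\leq CR^2d^{-2}\langle z\rangle^{-4}=Cd^{-1/2}\langle z\rangle^{-4}.
\end{equation}
Second, for $|\tau|\leq2$ the prefactor in \eqref{A0} differs from $1$ by $O(1/d)$ in the $C^2$ norm, because $\Omega'(0)=0$ and $R^2\geq d$. Together with \eqref{decay} this shows that $|\partial_\tau^i(z\partial_z)^j\Phi|\leq Cd^{-1}\langle z\rangle^{-4}$ for $|\tau|\leq2$ and $i+j\leq2$. Put $r=k(s)/k(s')=\sqrt{1-\theta\tau}$. Exchanging $s$ and $s'$ replaces $\tau$ by $-\tau/r^2$, $\nu$ by $r\nu$, and $s'^2\nu^3$ by $r^{d+3}s'^2\nu^3$. For $|\tau|\leq1$ we have
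\begin{equation}\label{near}
\Phi(\tau,z)+r^{d+3}\,\Phi(-\tau/r^2,rz)\leq Cd^{-1}\tau^2\langle z\rangle^{-4}.
\end{equation}
Indeed, the left side and its $\tau$-derivative vanish at $\tau=0$ because $\Phi(0,\cdot\,)=0$, and its second $\tau$-derivative is at most $Cd^{-1}\langle z\rangle^{-4}$.

On the symmetric set where $\frac12\leq s^2/s'^2\leq2$ we have $|\tau|\leq\min\{1,C|s/s'-1|\}$. There we symmetrize the integrand in \eqref{two} and use \eqref{near}. On its complement we use \eqref{far}. In view of \eqref{scaled}, $C_{d-1}^{\rm TF}$ times the last term in \eqref{two} is then at most
\begin{equation}\label{err}
\frac C{\sqrt d}\int\min\{|s-s'|,s'\}^2\,\nu^3\langle\nu z\rangle^{-4}\,d\Pi .
\end{equation}

For $j\in\Z$ define $b_j>0$ by $k(b_j)=2^j\sqrt d$, so that $b_{j+1}\geq2b_j$. Let $\phi_j(s)$ be the length of $[0,s]\cap[b_{j-1},b_{j+2}]$. If $b_j\leq s'<b_{j+1}$, then $2^j\leq\nu<2^{j+1}$ and $\min\{|s-s'|,s'\}\leq2|\phi_j(s)-\phi_j(s')|$. By the identity in \eqref{lip}, the integral in \eqref{err} is thus bounded by
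\begin{align*}
&C\sum_j\iint2^{3j}\langle2^jz\rangle^{-4}\,\|\phi_j(S(x',y+z))-\phi_j(S(x',y))\|_2^2\,dy\,dz\\
&\qquad\leq C\sum_j\int\|\partial_y\phi_j(S)\|_2^2\,dy .
\end{align*}
The map $s\mapsto(\phi_j(s))_j\in\ell^2(\Z)$ is $\sqrt3$-Lipschitz, so the last sum is at most $3\int\|\partial_yS\|_2^2\,dy$. This proves \eqref{key}.
\end{proof}

We turn to Proposition~\ref{prop:fin}. From now on constants may depend on $d$. We work with $N\times N$ matrices, and it is essential that no constant depends on $N$. The main task is to treat densities that are uniformly close to a multiple of the identity.

\begin{lemma}\label{lem:loc}
There are $\epsilon\in(0,\frac12)$ and $C$ with the following property. Let $\phi$ and $\eta$ be compactly supported Lipschitz functions from $\R^d$ to the Hermitian matrices, with $\|\phi(x)\|_\infty\leq\epsilon$ and $\|\eta(x)\|_\infty\leq1$. Let $\rho=\lambda(1+\phi)$ with $\lambda>0$. Then there is an operator $0\leq\gamma\leq1$ on $L^2(\R^d;\C^N)$ such that $\eta\gamma\eta$ has density $\eta\rho\eta$ and
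$$
\Tr(-\Delta)\eta\gamma\eta\leq C_d^{\rm TF}\int\tr\eta^2\rho^{1+2/d}+C\lambda\int\left(\|\nabla\phi\|_2^2+\|\nabla\eta\|_2^2\right).
$$
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:fin}]
A sequence of density matrices with bounded kinetic energy, whose densities converge in $L^1$ with respect to the trace norm, is tight in position, in momentum and in $\cH$. It therefore has a subsequence converging in trace norm, and $T$ is lower semicontinuous by Fatou's lemma. Hence we may assume that $\cH=\C^N$ and that $J$ is smooth with compact support. Let $\rho=JJ^*$.

As in \cite{LLS}, we localize according to the size of $\rho$. Choose $b>1$ and a smooth function $\eta\geq0$ supported in $[1-\epsilon,1+\epsilon]$ such that $\sum_{j\in\Z}\eta(s/b^j)^2=1$ for $s>0$. Choose a Lipschitz function $\phi$ with compact support in $(0,\infty)$, with $|\phi|\leq\epsilon$, and with $\phi(s)=s-1$ on the support of $\eta$. Let $\gamma_j$ be the operator that Lemma~\ref{lem:loc} provides for $\lambda=b^j$, $\phi_j=\phi(\rho/b^j)$ and $\eta_j=\eta(\rho/b^j)$. Then $\gamma=\sum_j\eta_j\gamma_j\eta_j$ satisfies $0\leq\gamma\leq1$ and $\rho_\gamma=\rho$, and
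$$
\Tr(-\Delta)\gamma\leq C_d^{\rm TF}\int\tr\rho^{1+2/d}+C\sum_jb^j\int\left(\|\nabla\phi_j\|_2^2+\|\nabla\eta_j\|_2^2\right).
$$
The map $s\mapsto\big(b^{j/2}\phi(s^2/b^j),\,b^{j/2}\eta(s^2/b^j)\big)_j$ is Lipschitz with values in $\ell^2$, since its components are uniformly Lipschitz and their supports have bounded overlap. By \eqref{lip} and \eqref{AY}, the last sum is at most $C\int\|\nabla J\|_2^2$.
\end{proof}

The operator in Lemma~\ref{lem:loc} will depend on an auxiliary field $g$, and we first record some properties of functionals of such fields. Let $\mathcal X$ be the space of bounded, uniformly continuous functions from $\R^d$ to the Hermitian matrices, with norm $|g|_\infty=\sup_y\|g(y)\|_\infty$. Given a probability measure $\mu$ on $\R^d$, put $|g|_2^2=\int\|g(y)\|_2^2\,d\mu(y)$. We say that a matrix-valued $C^2$ map $\Psi$ on a ball $\{|g|_\infty<\epsilon_0\}$, $\epsilon_0\leq1$, has \emph{bounds} $(A,\mu)$ if
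\begin{equation}\label{reg}
\|D^l\Psi[g](h_1,\dots,h_l)\|_r\leq A\prod_{i=1}^l|h_i|_{r_i}
\end{equation}
for $l=0,1,2$, all $r_i\in\{2,\infty\}$, and $1/r=\sum_i1/r_i$. We call $\Psi$ \emph{regular} if $\epsilon_0$, $A$ and $\mu$ can be chosen independently of $N$, with $\int|y|^4d\mu<\infty$.

The evaluation $g\mapsto g(y)$ has bounds $(1,\delta_y)$. By H\"older's inequality, a product of $m$ maps with bounds $(A_i,\mu_i)$ has bounds $(m^3\prod_iA_i,\,m^{-1}\sum_i\mu_i)$. By the Cauchy--Schwarz inequality, a superposition $\int\Psi_\alpha\,d\alpha$ has bounds $A=\int A_\alpha\,d\alpha$ and $\mu=A^{-1}\int A_\alpha\mu_\alpha\,d\alpha$. If $\Psi$ is regular and $\|\Psi\|_\infty\leq\frac12$, the binomial series shows that every real power of $1+\Psi$ is regular. We write $\Psi[g](x)=\Psi[g(x+\cdot\,)]$.

\begin{lemma}\label{lem:reg}
Let $\Psi$ be regular and vanish on all constant functions, and let $g\in\mathcal X\cap H^1$ with $|g|_\infty<\epsilon_0$. Then
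\begin{equation}\label{first}
\int\|\Psi[g](x)\|_2^2\,dx\leq C\int\|\nabla g\|_2^2 .
\end{equation}
If in addition $\Psi$ is invariant under the reflection $g(y)\mapsto g(-y)$, then for compactly supported, matrix-valued Lipschitz functions $\Theta$ with $\|\Theta(x)\|_\infty\leq1$
\begin{equation}\label{second}
\left|\int\tr\Theta(x)\Psi[g](x)\,dx\right|\leq C\int\left(\|\nabla g\|_2^2+\|\nabla\Theta\|_2^2\right).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\mu$ is even. Let $h_x(y)=g(x+y)-g(x)$, so that $\int|h_x|_2^2\,dx\leq C\int\|\nabla g\|_2^2$. Expanding $\Psi$ around the constant function $g(x)$ gives $\|\Psi[g](x)\|_2\leq A|h_x|_2$, and hence \eqref{first}. It also gives
$$
\big\|\Psi[g](x)-D\Psi[g(x)](h_x)\big\|_1\leq A|h_x|_2^2,
$$
so for \eqref{second} only the linear term remains. By \eqref{reg} there is a unique matrix-valued function $\Xi(x,\cdot\,)\in L^2(\mu)$ such that
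$$
\tr\Theta(x)D\Psi[g(x)](h)=\int\tr\Xi(x,y)h(y)\,d\mu(y)
$$
for all $h\in\mathcal X$. It is even in $y$ by the reflection invariance. Using \eqref{reg} with $(l,r)=(1,2)$ and $(2,1)$, we see that
$$
\|\Xi(x,\cdot\,)-\Xi(x',\cdot\,)\|_{L^2(\mu)}\leq C\left(\|\Theta(x)-\Theta(x')\|_2+\|g(x)-g(x')\|_2\right).
$$
Thus $\iint\|\nabla_x\Xi\|_2^2\,d\mu\,dx$ is bounded by the right side of \eqref{second}. The substitution $(x,y)\mapsto(x+y,-y)$ shows that the linear term equals
$$
\frac12\iint\tr\big(\Xi(x,y)-\Xi(x+y,y)\big)\big(g(x+y)-g(x)\big)\,dx\,d\mu(y).
$$
Its modulus is at most $\frac12\|\nabla g\|_{L^2}\int|y|^2\|\nabla_x\Xi(\,\cdot\,,y)\|_{L^2}\,d\mu(y)$. Since $\mu$ has a finite fourth moment, \eqref{second} follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:loc}]
By scaling we may take $\lambda=c_d$, which corresponds to Fermi momentum $1$. We cut the Fermi sphere into caps and, as is customary in microlocal analysis, describe each cap by an operator that is of first order in one direction.

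Let $p=-i\nabla$. For a unit vector $\omega$, let $p_\perp$ be the component of $p$ orthogonal to $\omega$. Choose a radial function $\chi_0\geq0$ supported in $\{|p|<\frac12\}$, and functions $\chi_\omega(p)=\chi(\omega\cdot p,|p_\perp|)\geq0$ supported in $\{\omega\cdot p>0,\ |p_\perp|<\frac12\}$, all in $C_c^\infty(\R^d)$, such that
$$
\chi_0^2+\int_{S^{d-1}}\chi_\omega^2\,d\omega\leq1,\qquad\text{with equality for }|p|\leq2 .
$$
Let $\zeta$ be a real, even Schwartz function of integral one, to be specified below. For $g\in\mathcal X$ put $w=\zeta*g$, and take $\epsilon_0$ so small that $|w|_\infty\leq\frac14$ for $|g|_\infty<\epsilon_0$. Let $a_n(p_\perp)$ be the product of $\binom{1/2}n(1-p_\perp^2)^{1/2-n}$ with a fixed smooth radial cutoff that equals $1$ for $p_\perp^2\leq\frac14$ and $0$ for $p_\perp^2\geq\frac12$. We define
\begin{align*}
H_\omega&=\omega\cdot p-\frac12\sum_{n\geq0}\big(w^na_n(p_\perp)+a_n(p_\perp)w^n\big),\\
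\gamma_0&=\chi_0(p)^2+\int_{S^{d-1}}\chi_\omega(p)\,\frac{1-\sgn H_\omega}2\,\chi_\omega(p)\,d\omega .
\end{align*}
Clearly $0\leq\gamma_0\leq1$. If $g$ is constant, then $H_\omega=\omega\cdot p-(1+g-p_\perp^2)^{1/2}$ on the support of $\chi_\omega$, and $\gamma_0$ is exactly the Fermi projection $\mathbf 1(p^2<1+g)$.

We claim that the kernel $\gamma_0(x,y)$, as a function of $g$, has bounds
\begin{equation}\label{kernel}
\big(C\langle x\rangle^m\langle y\rangle^m,\ \mu_0\big)
\end{equation}
for some $m$, where $d\mu_0$ is proportional to $\langle y\rangle^{-2d-6}dy$. We claim the same for its derivatives of order at most one in each of $x$ and $y$. For a scalar Schwartz function $e$, let $E_e:\C^N\to L^2(\R^d;\C^N)$ be the map $v\mapsto ev$. Up to terms independent of $g$, the kernels in question are integrals over $\omega$ of multiples of
\begin{equation}\label{sin}
E_e^*\,(\sgn H_\omega)\,E_{e'}=\frac2\pi\int_0^\infty E_e^*\sin(tH_\omega)E_{e'}\,\frac{dt}t,
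\end{equation}
where $e$ and $e'$ are translates by $x$ and $y$ of the inverse Fourier transform of $\chi_\omega$, or of one of its derivatives.

By Duhamel's formula, the first and second derivatives of $e^{itH_\omega}$ with respect to $g$ are sums and time integrals of products of the form
$$
B_0\tilde h_1B_1\qquad\text{and}\qquad B_0\tilde h_1B_1\tilde h_2B_2
$$
(or with $h_1$ and $h_2$ exchanged). Here $\tilde h_i=\zeta*h_i$, and each $B_i$ is a product of a bounded number of factors of the form $w^n$, $a_n(p_\perp)$ or $e^{it'H_\omega}$ with $|t'|\leq|t|$. With respect to the norm $\|u\|_{(s)}=\sum_{|\alpha|+|\alpha'|\leq s}\|x^\alpha p^{\alpha'}u\|$, these factors have operator norms at most $C_s\langle n\rangle^s4^{-n}$, $C_s\langle n\rangle^s2^n$ and $C_s\langle t\rangle^s$, respectively. The last bound follows by induction on $s$, since all iterated commutators of $H_\omega$ with $x$ and $p$ are bounded. In particular, the sums over $n$ converge geometrically.

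Fix $s$ so large that $\langle y\rangle^{d+3}|u(y)|\leq C\|u\|_{(s)}$. If a matrix-valued function $Z$ on $\R^d$ satisfies $\|Zv\|_{(s)}\leq|v|$ for all $v\in\C^N$, then $\|Z(y)\|_\infty\leq C\langle y\rangle^{-d-3}$. As an operator from $\C^N$ to $L^2(\R^d;\C^N)$ it therefore obeys
$$
\|\tilde hZ\|_r\leq C|h|_r\qquad\text{for }r\in\{2,\infty\},\ \mu=\mu_0 .
$$
We apply this to multiples of the outer factors $B_0^*E_e$ and $B_lE_{e'}$, and estimate the middle factor, if there is one, in operator norm. This shows that $E_e^*e^{itH_\omega}E_{e'}$ has bounds $(C\langle t\rangle^{m'}\|e\|_{(s)}\|e'\|_{(s)},\,\mu_0)$ for some $m'$.

For $|t|\leq1$, the bound for $\sin(tH_\omega)$ gains a factor $|t|$. For the derivatives it comes from the time integrals, and for the value itself from $\|H_\omega E_{e'}\|_\infty\leq C\|e'\|_{(s)}$. For $|t|\geq1$ we use that $H_\omega-\omega\cdot p$ commutes with $\omega\cdot x$, so that $e^{itH_\omega}$ shifts the variable $\omega\cdot x$ by exactly $|t|$, whatever $g$ is. Split $e$ and $e'$ smoothly into a part supported in $\{|x|<|t|/2\}$ and a part supported in $\{|x|>|t|/4\}$. The term containing both inner parts vanishes identically in $g$. The $(s)$-norm of the outer part of $e$ is at most $C_j|t|^{-j}\|e\|_{(s+j)}$ for any $j$, and likewise for $e'$. Taking $j=m'+1$, we see that the bounds can be integrated in \eqref{sin}. This proves \eqref{kernel}.

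In order to adjust the high frequencies of the density as well, we conjugate $\gamma_0$ by a unitary operator. Let
$$
Q=e^\Delta,\qquad Y=gQ-Qg,\qquad U=e^Y,\qquad\gamma=U\gamma_0U^*.
$$
Since $Y$ is skew-adjoint, $0\leq\gamma\leq1$. We have $U=1+YW$ with $W=\sum_{n\geq0}Y^n/(n+1)!$. Hence, for $g\in\mathcal X\cap H^1$,
\begin{equation}\label{gradU}
\nabla U=P+(\nabla g)QW,\qquad P=\nabla+\big(g\,(\nabla Q)-(\nabla Q)\,g\big)W,
\end{equation}
where $\nabla Q$ is convolution with the gradient of the heat kernel.

If $B$ and $B'$ are any of the operators $U$, $QW$, $P_1,\dots,P_d$, then $g\mapsto(B\gamma_0B'^*)(0,0)$ is regular. To see this, expand the series. The term of order $n$ in $B$ and $n'$ in $B'$ is an integral of products of $n+n'$ point values of $g$ and one of the kernels in \eqref{kernel}. The integration is against products of heat kernels and their gradients, whose total weight, including any fixed polynomial moment, is at most $C^{n+n'+1}/(n!\,n'!)$. The rules stated after \eqref{reg} thus apply.

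In particular,
$$
\varrho[g]=(U\gamma_0U^*)(0,0)\qquad\text{and}\qquad\tau[g]=\sum_{j=1}^d(P_j\gamma_0P_j^*)(0,0)
$$
are regular, and both are reflection invariant. For constant $g$ we have $U=W=1$ and $P=\nabla$. In this case $\varrho=c_d(1+g)^{d/2}$ and $\tau=C_d^{\rm TF}\varrho^{1+2/d}$, while $(U\gamma_0P_j^*)(0,0)$ and $(QW\gamma_0P_j^*)(0,0)$ vanish by symmetry. The whole construction commutes with translations, so the density of $\gamma$ is $\varrho[g](x)$.

We now solve $\varrho[g](x)=c_d(1+\phi(x))$ for $g$. The linearization $\mathcal L$ of the left side at $g=0$ is a scalar Fourier multiplier, independent of $N$, with symbol
\begin{equation}\label{symbol}
\Lambda_\zeta(q)+\frac2{(2\pi)^d}\int_{|p|<1}\left(e^{-p^2}-e^{-(p+q)^2}\right)dp .
\end{equation}
The first term comes from $\gamma_0$ and the second from $U$. By \eqref{kernel}, $\Lambda_\zeta$ is the Fourier transform of an integrable function. It is real and even, and $\Lambda_\zeta(0)=dc_d/2>0$. Replacing $\zeta$ by $\zeta*\zeta_1$ multiplies $\Lambda_\zeta$ by $\int\zeta_1(y)e^{-iqy}dy$, which we can take to be nonnegative and supported near the origin. Hence we can fix $\zeta$ such that $\Lambda_\zeta\geq0$. The second term in \eqref{symbol} is positive for $q\neq0$, since $e^{-p^2}$ is strictly decreasing in $|p|$, and it differs from a positive constant by a Schwartz function. By Wiener's lemma, $\mathcal L^{-1}$ is convolution with a finite real measure.

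Let $\mathcal R[g]=\varrho[g]-c_d-\mathcal Lg$. By \eqref{reg} with $l=2$, this map has Lipschitz constant at most $C\delta$ on $\{|g|_\infty\leq\delta\}$, both in the norm $|\cdot|_\infty$ and in the norm $(\int\|\cdot\|_2^2\,dx)^{1/2}$. We choose first $\delta$ and then $\epsilon$ small. The map $g\mapsto\mathcal L^{-1}(c_d\phi-\mathcal R[g])$ then preserves this ball and is a contraction in both norms. Iterating it from $g=0$, we obtain a solution $g\in\mathcal X\cap L^2$. Comparing $g$ with its translates, which solve the translated equations, we find that $g\in H^1$ and
\begin{equation}\label{gH1}
\int\|\nabla g\|_2^2\leq C\int\|\nabla\phi\|_2^2 .
\end{equation}

For this $g$ the operator $\eta\gamma\eta$ has density $\eta\rho\eta$. By \eqref{gradU}, its kinetic energy is
$$
\sum_{j=1}^d\left\|\big(\eta P_j+\eta(\partial_jg)QW+(\partial_j\eta)U\big)\gamma_0^{1/2}\right\|_2^2 .
$$
We expand the square. The terms not containing $P_j$ are bounded by $C\int(\|\nabla g\|_2^2+\|\nabla\eta\|_2^2)$, since regular maps are bounded in operator norm. The terms containing $P_j$ once obey the same bound, by \eqref{first} applied to $(U\gamma_0P_j^*)(0,0)$ and $(QW\gamma_0P_j^*)(0,0)$. What remains is $\int\tr\eta(x)^2\,\tau[g](x)\,dx$. For small $\epsilon_0$ the map $\Psi=\tau-C_d^{\rm TF}\varrho^{1+2/d}$ is regular and reflection invariant, and it vanishes on constants. Applying \eqref{second} with $\Theta=\eta^2$, and then \eqref{gH1}, completes the proof.
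\end{proof}

\end{document}
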